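# Computing the Termination Degree of Concurrent Stochastic VASS Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study VASS games in which the players move simultaneously and the resulting transition is random. We show that every control state of such a game has a computable *degree*, which is rational or infinite. If the degree is $k$ and the counters start at $n$, then Angel can force termination within $O(n^k)$ steps with probability bounded away from zero, while Demon can delay it for $n^{k-\varepsilon}$ steps with high probability. Consequently, it is decidable whether the termination time is polynomial at every confidence level. In strongly connected games, the same exponent applies at all confidence levels. Every rational $k\ge1$ is the degree of some state.

## 1 Introduction

A vector addition system with states (VASS) is a finite graph whose edges add integer vectors to a tuple of counters. VASS serve as abstractions of programs over unbounded variables. Their asymptotic analysis asks how long a computation can last when every counter starts at $n$. The answer depends on who resolves the choices: Demon tries to prolong the computation, Angel tries to end it, and some choices may be left to chance.

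Ajdarów and Kučera [4] determined the polynomial degree for turn-based games between Angel and Demon. They asked whether an effective analysis remains possible for VASS stochastic games. We give one for stochastic games in the general sense of Shapley [20], where the players act simultaneously. The number of counters and the control graph are unrestricted.

**Example 1.** A controller must finish a number of jobs without raising an alarm level $r$ to 3.

```
input x;  r := 1;
while (x >= 0)
   if r = 3 then loop forever;
   simultaneously: Demon picks i in {0..r}, Angel picks j in {0..r};
   if j = i then { x--; r := 1 }
   if j > i then r++
```

Angel must randomize, with probabilities that depend on the input $n$. She needs about $n^{3/2}$ steps to terminate with constant probability (Section 3.1). The games of [4] have only integer degrees.

**Existing results.** For demonic VASS, linear and polynomial termination are decidable in polynomial time [11, 17], and the degree of a strongly connected VASS is computable in polynomial time [24]. For turn-based VASS games, the degree is computable in polynomial space [4]. That proof lets Angel lock one of finitely many transitions in each of her states.

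For VASS Markov decision processes (MDPs), which have chance but no Angel, linear bounds are studied in [12, 5]. Ajdarów computed the integer degree of strongly connected VASS MDPs [2] and decided polynomiality for general VASS MDPs [3]. These are the results closest to ours. Neither covers two players.

Keeping counters non-negative under simultaneous moves is a quantitative form of Blackwell approachability [10]. Fast and slow rates are studied in [18] for games with one state, and approachability in a class of absorbing games is studied in [13]. Rational exponents occur in the expansion of the discounted value of a stochastic game with scalar payoffs [9].

**Our contribution.** For concurrent stochastic VASS games we prove the following.

- Every state has a computable degree in $\mathbb Q\cup\{\infty\}$ (Theorem 5).
- Either the termination time is polynomial at every confidence level, or at none, and we can decide which. In strongly connected games its exponent is independent of the level (Theorem 6).
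- Every rational $k\ge1$ occurs as a degree, already with one counter (Theorem 7).

Locking is unavailable here, because Angel has a continuum of mixed actions. Instead she assigns *prices* to the counters and adjusts them as the counters change, which earns her a second-order profit. We describe such strategies by semialgebraic *certificates* of bounded complexity. The main work is to show that Demon survives whenever no certificate exists. The degree can then be read off from the tropicalization of the parameters that admit certificates.

Several ingredients come from elsewhere. Prices go back to [10], their selection by regularization to online learning [1], and state-dependent linear ranking functions to VASS analysis [24]. The second-order profit resembles that in the games of [15]. The proof of Lemma 3 is modelled on Lipschitz stratifications [19]. Lemma 4 uses a volume argument in the spirit of [21] and an approximate form of the mixing lemma of [22].

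## 2 Preliminaries

We write $\|\cdot\|$ for the $\ell_1$ norm and $\vec n$ for $(n,\dots,n)$. The vector $n^v$ has coordinates $n^{v_i}$. Powers of two may have negative exponents.

**Definition 2.** A *concurrent VASS game* of dimension $d$ consists of a finite set $Q$ of states and a finite set of transitions in $Q\times\mathbb Z^d\times Q$. In each state, each player has a finite non-empty set of actions. Each pair of actions determines a rational probability distribution on the outgoing transitions.

Strategies may be randomized and history-dependent. A computation terminates when a counter becomes negative. We allow real initial counter values. VASS games, VASS MDPs and turn-based VASS stochastic games are special cases.

For real numbers $y_e$ indexed by the transitions leaving $q$, let $\operatorname{val}_q(y_e)$ be the value of the one-step game in which Demon maximizes the expectation of $y_e$. It is monotone and commutes with adding constants.

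**Termination complexity.** Let $\mathit{Surv}(q,x,T)$ be the probability, under optimal play from state $q$ with counters $x$, that the computation does not terminate within $T$ steps. The value and optimal strategies exist by backward induction. The value is non-decreasing in $x$. For a confidence level $\beta\in(0,1)$, put
$$\mathcal L_\beta(n)=\min\{T\in\mathbb N\mid \mathit{Surv}(q,\vec n,T)\le1-\beta\text{ for all }q\},$$
where $\min\emptyset=\infty$.

A game is *strongly connected* if Demon can get from any state to any other in bounded expected time, whatever Angel does and ignoring the counters. For MDPs this is the usual notion.

**Semialgebraic sets.** Our sets depend on a real parameter $n\to\infty$. We write *polylog* for $(\log n)^{O(1)}$. The *complexity* of a semialgebraic set bounds the number of variables and the number and degrees of its defining polynomials. The coefficients are arbitrary reals.

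A set is *simple* if its complexity is $O(1)$. It is *tame* if it is defined by polylog many polynomials of degree $O(1)$ in $O(1)$ variables. Both terms apply to functions through their graphs. We use four known facts.

**(S1)** Simple sets and tame sets are each closed under Boolean operations and projections. A tame set is a union of polylog many simple sets [8].

**(S2)** A simple function on a cube is $C^2$ outside a simple set of lower dimension. On each line it is piecewise monotone with $O(1)$ pieces. Passing to the $\eta$-neighbourhood of a simple subset of the unit cube adds volume $O(\eta)$ [23].

In particular, a bounded simple function on the unit cube has partial derivatives of size at most $L$ outside a set of volume $O(1/L)$. Also, a simple subset of volume $\Omega(1)$ contains a cube of side $\Omega(1)$.

**(S3)** A bounded simple set is a union of $O(1)$ simple *regular cells* [16]. In suitable orthonormal coordinates, a regular cell is the graph of a function, or the band between two functions, over a regular cell with one coordinate fewer. These functions are $C^1$ with derivatives $O(1)$. Any two points of a cell are joined inside it by a path whose length is $O(1)$ times their distance.

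The bounds in (S3) are computable, because the correctness of a candidate bound is a first-order sentence over the reals.

**(S4)** Let $X\subseteq\mathbb R_{>0}^m$ be a fixed semialgebraic set defined over $\mathbb Q$. Let $\operatorname{Log}X$ consist of all limits of $\log_{n_j}x_j$, where $x_j\in X$ and $n_j\to\infty$. This is a finite union of closed rational polyhedral cones. For each rational $v\in\operatorname{Log}X$ there are points $x(n)\in X$ with $x_i(n)=\Theta(n^{v_i})$ [6]. The set $\operatorname{Log}X$ is the valuation image of $X$ over a real closed valued field, so it is computable by quantifier elimination [6, 7].

A *chart* in a set $Z$ is a semialgebraic $C^2$ map $\varphi:[-1,1]^m\to Z$, with $m\ge0$, together with weights $w_i>0$ such that
$$\|\partial_i\varphi\|\le w_i,\qquad \|\partial_i^2\varphi\|\le w_i.$$
It has *gain* $\gamma$ for a linear function $\ell$ if $\gamma=0$, or if some $i$ satisfies $(\partial_i(\ell\circ\varphi))^2\ge\gamma w_i$ on the whole cube.

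We call $\ell$ *$\gamma$-Hölder* on $Y$ if $(\ell(p)-\ell(p'))^2\le\gamma\|p-p'\|$ for all $p,p'\in Y$.

The next two lemmas are proved in Appendix A. In both, $n^{-O(1)}\le\delta\le1$.

**Lemma 3.** Let $Z$ be compact and simple, of diameter $n^{O(1)}$. Let $\ell_a$ be $O(1)$ linear functions of norm $O(1)$. Then $Z$ is covered by polylog many simple sets $Y$ with the following property. There is a chart in $Z$, with gains $\gamma_a$ for $\ell_a$, such that every $\ell_a$ is $O(\gamma_a+\delta)$-Hölder on $Y$.

A bound on the complexity of the charts is computable from the complexity of $Z$ and the number of functions.

Write $\Delta^2g(\lambda,\lambda')=g(\lambda)+g(\lambda')-2g(\frac{\lambda+\lambda'}2)$.

**Lemma 4.** Let $g$ be tame and 1-Lipschitz on a closed cube $P\subseteq[0,1]^d$, with $|g|\le n^{O(1)}$. Fix $\varepsilon>0$. For large $n$ there are continuous functions $R_g,R'_g$ on $P$, of absolute value at most $n^\varepsilon$, such that for all $\lambda,\lambda'\in P$ and $t\in[0,1]$,
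$$\Delta^2R_g\ge|\Delta^2g|-\delta,\qquad \Delta^2R'_g\ge t|g(\lambda')-g(\lambda)|-t^2|g(\lambda)|-\delta .$$

## 3 Concurrent VASS Games

**Theorem 5.** Given a concurrent VASS game and a state $q$, one can compute $\deg(q)\in\mathbb Q_{\ge1}\cup\{\infty\}$ with the following properties.

- (a) If $k=\deg(q)$ is finite, there are $C,\beta>0$ such that $\mathit{Surv}(q,\vec n,Cn^k)\le1-\beta$ for all $n\ge1$.
- (b) For each $k<\deg(q)$ there is $\sigma>0$ such that $\mathit{Surv}(q,\vec n,n^k)\ge1-n^{-\sigma}$ for all large $n$.

**Theorem 6.** Let $k=\max_q\deg(q)$.

1. If $k=\infty$, every $\mathcal L_\beta$ grows faster than every polynomial.
2. If $k<\infty$, every $\mathcal L_\beta$ is polynomially bounded and is at least $n^{k-o(1)}$. For sufficiently small $\beta$, it is $O(n^k)$.
3. If $k<\infty$ and the game is strongly connected, there is $C$ such that $\mathit{Surv}(q,\vec n,C(n/\eta)^k)\le\eta$ for all $q$, $n\ge1$ and $\eta\in(0,1)$. Hence every $\mathcal L_\beta$ is $O(n^k)$.

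In the third case, $n^k$ is a tight asymptotic estimate in the sense of [5].

**Theorem 7.** Every rational $k\ge1$ is the degree of a state in a game with one counter and deterministic transitions.

### 3.1 Fractional degrees

*Proof of Theorem 7.* A decrementing loop has degree 1. For the other values we add a counter to a variant of the Purgatory game [14].

Take integers $1\le a<b$ and states $a,\dots,b$. State $b$ loops without changing the counter. In a state $r<b$, Demon picks $i$ and Angel picks $j$ from $\{0,\dots,r\}$. If $j<i$, nothing changes. If $j=i$, the counter is decremented and the game returns to $a$. If $j>i$, it moves to $r+1$. We show that $\deg(a)=b/(b-a)$.

Define $\xi$ by $(2\xi)^{b-a}=1/(2n+2)$, and let Angel play $j$ with probability proportional to $\xi^j$. She leaves $r$ with probability at least $\xi^r/2$ per step. Moving up is at most $2\xi$ times as likely as decrementing.

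Thus, starting from $a$, state $r$ is reached before the next decrement with probability at most $(2\xi)^{r-a}$. The expected time until that decrement or absorption is $O(\xi^{-a})$. The union bound and Markov's inequality give termination within $O(n\xi^{-a})=O(n^{b/(b-a)})$ steps with probability at least $1/4$.

For Demon, fix $\sigma\in(0,1)$ and put $\xi=n^{-(1-\sigma)/(b-a)}$ and $h_r=\xi^{b-r}$. He plays $i$ with probability proportional to $(2\xi)^{r-i}$. Let $\alpha$ be the probability of a decrement against the action $j$.

- If $j\ge1$, the game moves up with probability at least $2\xi\alpha$. The expected change of $h$ is at least $\alpha h_a$.
- If $j=0$, then $\alpha\le(2\xi)^r$. The expected change is at least $\alpha h_a-(2\xi)^b$.

Since $0\le h\le1$, the expected number of decrements in $\xi^{-b}$ steps is $O(1/h_a)=O(n^{1-\sigma})$. So Demon survives $n^{(1-\sigma)b/(b-a)}$ steps with probability $1-O(n^{-\sigma})$. ∎

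### 3.2 Upper bounds

We first analyze one stage of a computation. It has a set $G\subsetneq Q$ of states that Angel is content to reach, counter scales $K\in\mathbb R_{>0}^d$, a horizon $T\ge1$, and a parameter $B\ge1$. Put $\tau=1/T$. *Prices* range over $P=[1/B,1]^d$.

For a transition $e=(q,u,q')$ with $q\notin G$, let $u_e=(u_i/K_i)_i$. We require $\|u_e\|\le1/(16B)$. If $q'\notin G$, put $e^+=q'$ and $\pi_e=0$. Otherwise $e$ is an *exit*, which we treat as a loop with a penalty: $e^+=q$ and $\pi_e=B$.

A *scheme* is a non-empty set of at most $N=2^{|Q|}$ *nodes* $\nu$, each labelled by a state $q_\nu\notin G$. Its *arcs* are the pairs $a=(\nu,e)$ where $e$ leaves $q_\nu$. Every arc has a successor node $a^+$. The arc is a *jump* if $q_{a^+}\ne e^+$. Put $j_a=1$ for jumps and $j_a=0$ otherwise.

A *tuple* $p$ assigns a price $\lambda_\nu\in P$ and a real number $h_\nu$ to every node. For $a=(\nu,e)$, define
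$$\ell_a(p)=\lambda_\nu\cdot u_e+h_{a^+}-h_\nu .$$
Given non-negative numbers $\rho(\nu,\mu)$ and $c_a$, write $\rho_a=\rho(\nu,a^+)$. Let $Z(\rho,c)$ be the set of tuples such that, for all $\nu,\mu$,
$$\|\lambda_\nu-\lambda_\mu\|\le\rho(\nu,\mu),\qquad \operatorname{val}_{q_\nu}(\ell_a+\rho_a+j_a-c_a-\pi_e)\le-\tau. \tag{1}$$

**Intuition.** The functions $\lambda_\nu\cdot x+h_\nu$ form a ranking function. Angel pays $\rho_a$ for switching prices between nodes. She earns $c_a$ by moving the whole tuple along a chart after the step.

A *certificate* consists of a scheme, numbers $\rho,c$, and a chart in $Z(\rho,c)$ with gain $8c_a$ for each $\ell_a$. The chart must have complexity at most $D_0$. Here $D_0$ is the bound of Lemma 3 for intersections of the sets $Z(\rho,c)$ with cubes. It is computable from the game alone.

Write the chart as $s\mapsto(\lambda_\nu(s),h_\nu(s))_\nu$, and put
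$$\Phi(\nu,x)=\min_s\Big(\lambda_\nu(s)\cdot x+h_\nu(s)+\sum_iw_is_i^2\Big).$$
The certificate *starts at $q$* if some node $\nu_0$ minimizing $\Phi(\cdot,0)$ has label $q$. Let $\mathit{Cert}(G,q)$ be the set of all $(K,T,B)$ that admit such a certificate. It is first-order definable over the reals, hence effectively semialgebraic over $\mathbb Q$.

**Lemma 8.** Let $(K,T,B)\in\mathit{Cert}(G,q)$. Suppose the game starts at $q$ and the counter vector, divided coordinatewise by $K$, has norm at most $1/(16B)$. With probability at least $1/(6B^2)$, Angel can ensure that within $\lceil T\rceil$ steps the computation terminates or reaches $G$ with counters at most $K$.

*Proof.* Let $x$ denote the scaled counters. Angel starts at $\nu_0$ and follows the arcs. At $(\nu,x)$ she takes a minimizer $s$ and plays optimally in the one-step game (1) for the corresponding tuple.

Suppose $x,x+u_e\in[-1,1]^d$. The derivative bounds give $|s_i|\le1/2$ for all $i$. For every $s'$,
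$$\Phi(a^+,x+u_e)\le\lambda_\nu(s')\cdot x+h_\nu(s')+\sum_iw_i(s'_i)^2+\ell_a(s')+\rho_a .$$
Along coordinate $i$, the right side has derivative $\partial_i\ell_a$ at $s$, and second derivative at most $4w_i$. Moving by $-\partial_i\ell_a/(4w_i)$ stays in the cube and lowers the right side by at least $(\partial_i\ell_a)^2/(8w_i)$. Hence
$$\Phi(a^+,x+u_e)\le\Phi(\nu,x)+\ell_a(s)+\rho_a-c_a .$$

Stop at termination, at an exit, at a jump, when some $x_i\ge1/2$, or at time $t=\lceil T\rceil$. By (1), the stopped process
$$\Phi(\nu,x)-\Phi(\nu_0,0)+\tau t+\mathbf 1_{\rm jump}-B\,\mathbf 1_{\rm exit}$$
is a supermartingale. Its initial value is at most $1/(16B)$.

We have $\Phi(\nu,x)-\Phi(\nu_0,0)\ge\min_{\lambda\in P}\lambda\cdot x$. So the final value is at least $-B-1$ after termination or an exit, and at least $1/(2B)$ otherwise. The probability $\beta$ of the first case therefore satisfies
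$$(1-\beta)/(2B)-\beta(B+1)\le1/(16B).$$
This gives $\beta\ge1/(6B^2)$. ∎

### 3.3 Lower bounds

Certificates are complete up to an arbitrarily small power of $n$.

**Proposition 9.** Fix $G$ and $\varepsilon>0$. Let $T$, $B$ and all $K_i$ be fixed positive powers of $n$, with $B=o(K_i)$. For all large $n$, if no certificate exists, there is a function $f:(Q\setminus G)\times\mathbb R^d\to\mathbb R$ such that
$$\Big|f(q,x)-\min_{\lambda\in P}\lambda\cdot x\Big|\le n^\varepsilon,\qquad \operatorname{val}_q\big(f(e^+,x+u_e)-f(q,x)-\pi_e\big)\ge-4\tau .$$

**Intuition.** Demon also holds a price, which he selects by regularized minimization. Revising it has a cost, which is small wherever the payoff of the step is Hölder in the price. Lemma 3 supplies Hölder bounds when charts with large gains are absent. Those bounds concern whole tuples, however, and Demon holds only one price. Lemma 10 bridges this gap.

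Let $M$ be a small fixed positive power of $n$. Constants in $O(\cdot)$ and in "tame" may depend on its exponent. We write $M^*$ for a bound $M^C$ in which $C$ depends *only on the game*. It suffices to prove the proposition with $M^*$ in place of $n^\varepsilon$.

A *cost function* is a function on the pairs $(\lambda,y)\in\mathbb R^{d+1}$ of the form
$$\kappa(\zeta)=\min_j\big(c_j+\tfrac12\operatorname{dist}(\zeta,U_j)\big).$$
Here $j$ takes polylog many values and $0<c_j\le1$. Each $U_j\subseteq P\times[-M^*,M^*]$ is non-empty and simple, and the coordinate $y$ is $M^*c_j$-Hölder on $U_j$. Note that $y-\kappa(\lambda,y)$ is increasing in $y$.

Given functions $h_q$ on $P$, for $e$ leaving $q$ put
$$y_e(\lambda)=\lambda\cdot u_e+h_{e^+}(\lambda)-h_q(\lambda).$$

**Lemma 10.** If no certificate exists, there are a cost function $\kappa$ and tame $O(M)$-Lipschitz functions $h_q$, with $|h_q|=O(M)$, such that for all $q\notin G$ and $\lambda\in P$,
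$$\operatorname{val}_q\big(y_e(\lambda)-\kappa(\lambda,y_e(\lambda))-\pi_e\big)\ge-3\tau .$$

**Lemma 11.** For such $\kappa$ and $h_q$ there is a continuous function $R$, with $|R|\le M^*$, such that for every $e$ leaving $q$ and all $\lambda,\lambda'\in P$,
$$\Delta^2(h_q+R)(\lambda,\lambda')\ge|y_e(\lambda')-y_e(\lambda)|-\kappa(\lambda,y_e(\lambda))-\tau .$$

Both lemmas are proved in Appendix B.

*Proof of Proposition 9.* Let $f(q,x)$ be the minimum over $P$ of $F(\lambda)=\lambda\cdot x+h_q(\lambda)+R(\lambda)$. The first inequality is immediate.

If $\lambda$ is a minimizer, then $F(\lambda')-F(\lambda)\ge\Delta^2F=\Delta^2(h_q+R)$ for every $\lambda'$. By Lemma 11,
$$f(e^+,x+u_e)=\min_{\lambda'}\big(F(\lambda')+y_e(\lambda')\big)\ge f(q,x)+y_e(\lambda)-\kappa(\lambda,y_e(\lambda))-\tau .$$
Now apply Lemma 10. ∎

**Lemma 12.** Let $v\ge\vec1$ and $k\ge1$. Suppose $(v,k,0)\notin\operatorname{Log}\mathit{Cert}(G,q)$ for all $q\notin G$. For every small $\sigma>0$, from any state outside $G$, Demon can ensure the following with probability $1-O(n^{-\sigma})$. The play avoids $G$, and each counter $i$ loses less than $n^{v_i-\sigma}$, until either $n^{k+\sigma}$ steps have passed or some counter $i$ has gained $n^{v_i+\sigma}$.

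*Proof.* The sets $\operatorname{Log}\mathit{Cert}(G,q)$ are closed. So for small $\sigma$ and large $n$ there is no certificate for
$$K=n^{v-3\vec\sigma},\qquad T=n^{k+\sigma},\qquad B=n^{4\sigma}.$$
Take $f$ from Proposition 9 with $\varepsilon=\sigma$. Let $x$ be the total change of the counters, divided by $K$.

Demon plays optimally in the one-step games given by $f$. He stops at an exit, when some $x_i\le-n^{2\sigma}$ (a *drop*), when some $x_i\ge B$, or at time $t=\lceil T\rceil$. The stopped process $f+4\tau t-B\,\mathbf 1_{\rm exit}$ is a submartingale. At the end, $\min_\lambda\lambda\cdot x\le2d-n^{2\sigma}\mathbf 1_{\rm drop}$. Hence
$$n^{2\sigma}\Pr[\text{drop}]+B\Pr[\text{exit}]\le2n^\sigma+2d+8 .$$
So a drop or an exit has probability $O(n^{-\sigma})$. ∎

### 3.4 Computing the degree

*Proof of Theorem 5.* We define sets $S_j$ of triples $(q,v,k)$, where $v\ge\vec1$ and $k\ge1$. Let $S_0=\emptyset$. Put $(q,v,k)$ in $S_{j+1}$ if there are $v'\ge v$ and $G\subseteq Q\setminus\{q\}$ such that
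$$(v',k,0)\in\operatorname{Log}\mathit{Cert}(G,q)\quad\text{and}\quad(q',v',k)\in S_j\ \text{ for all }q'\in G.$$
These sets increase with $j$ and are downward closed in $v$. By (S4), they are effectively definable in linear arithmetic with rational coefficients. The algorithm outputs
$$\deg(q)=\inf\{k\mid(q,\vec1,k)\in S_{|Q|^2}\}.$$

*Soundness.* We claim that for every rational $(q,v,k)\in S_j$, Angel can terminate from $q$ with counters $n^v$ within $O(n^k)$ steps, with probability $\Omega(1)$.

The witness $v'$ can be chosen rational. By (S4), there are certificates with $K=\Theta(n^{v'})$, $T=\Theta(n^k)$ and $B=\Theta(1)$. Use the certificate for a large constant multiple of $n$, so that Lemma 8 applies. If the play reaches $G$, its counters are at most $(Cn)^{v'}$ for a constant $C$. The claim follows by induction on $j$.

*Completeness.* Say that Demon *wins* $(q,v,k)$ if, for some $\sigma>0$ and all large $n$,
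$$\mathit{Surv}(q,n^{v-\vec\sigma},n^{k+\sigma})\ge1-n^{-\sigma}.$$
We call $\sigma$ a *margin*. Winning is an open condition in $(v,k)$ and is upward closed in $v$.

Fix $k$ and restrict exponent vectors to $[1,k+1]^d$. Let $A(v)$ be the set of states $q$ such that Demon does not win $(q,v,k)$. We prove by induction on $|A(v)|$ that
$$q\in A(v)\implies(q,v,k)\in S_{|Q|\cdot|A(v)|}.$$

By compactness there is a maximal $v'\ge v$ with $q\in A(v')$. Let $G$ be the union of the sets $A(v'')$ over all $v''\ge v'$ with $v''\ne v'$. Each of these sets lies in $A(v)\setminus\{q\}$. By induction, $(q',v',k)\in S_{|Q|(|A(v)|-1)}$ for all $q'\in G$.

As long as some $q'\notin G$ satisfies $(v',k,0)\in\operatorname{Log}\mathit{Cert}(G,q')$, add it to $G$. There are at most $|Q|$ additions, and each raises the required index of $S$ by one. If $q$ is added, we are done.

Otherwise Lemma 12 applies to the final $G$, with some $\sigma<1$. For large $n$, a counter $i$ can gain $n^{v'_i+\sigma}$ in the available time only if $v'_i\le k$. For such $i$, raising $v'_i$ by $\sigma$ gives a vector $v''$ in our box. Demon wins $(q',v'',k)$ for every $q'\notin G$. Let $\sigma'\le\sigma$ be a common margin for these finitely many triples.

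Start at $q$ with counters $2n^{v'-\vec\sigma'}$. With probability $1-O(n^{-\sigma})$, the strategy of Lemma 12 either survives $n^{k+\sigma}$ steps, or reaches a state outside $G$ with counters at least $n^{v''-\vec\sigma'}$ for one of these $v''$. In the latter case Demon switches to the corresponding winning strategy. So he wins $(q,v',k)$, a contradiction.

*Conclusion.* The set $I=\{k\mid(q,\vec1,k)\in S_{|Q|^2}\}$ is a finite union of intervals with rational endpoints. By completeness, it contains the closed set of all $k\ge1$ for which Demon does not win $(q,\vec1,k)$. By soundness, its rational points lie in that closed set. Hence the two sets coincide.

If $I$ is non-empty, its infimum is therefore rational and attained. Soundness gives (a). Completeness gives (b) for $k\ge1$, and (b) is trivial for $k<1$. ∎

*Proof of Theorem 6.* The lower bounds follow from Theorem 5(b). For finite $k$, take $C_0,\beta_0$ such that $\mathit{Surv}(q,\vec n,C_0n^k)\le1-\beta_0$ for all $q$ and $n\ge1$.

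After an unsuccessful attempt by Angel the counters are $O(n^k)$, and she can try again. A constant number of attempts reaches any fixed confidence level in polynomial time. This proves 1 and 2.

For 3, suppose $\mathit{Surv}(q,\vec n,T)>\eta$. Give Demon counters $n'=C_1n/\eta$, and let him make up to $m=\lceil C_2/\eta\rceil$ attempts to survive $T$ steps. Each attempt starts at $q$ with a budget of $n$ per counter, and is abandoned when a budget is exceeded. A failed attempt costs at most $n+O(1)$ of each counter. The returns to $q$ take $O(m)$ steps in expectation.

Choosing $C_2$ and then $C_1$ large gives $\mathit{Surv}(q,\vec n',T)>1-\beta_0$. Hence $T<C_0(C_1n/\eta)^k$. ∎

## 4 Conclusions, future work

The termination degree remains computable when chance and simultaneous moves are added to VASS games, although it need no longer be an integer.

Three questions are left open. First, we give no complexity bound for the algorithm. Second, in games that are not strongly connected, the exponent of $\mathcal L_\beta$ may grow with $\beta$. We decide polynomiality at every level, but compute the exponent only for small $\beta$. Third, our method uses a polynomial time horizon, so it does not directly cover counter complexity in non-terminating games.

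## A Proofs for Section 2

### A.1 A proof of Lemma 3

We use the following observation. Let $\ell$ be $\alpha$-Lipschitz on $X$ and $\gamma$-Hölder on $Y\subseteq X$. Then $\ell$ is $O(\gamma+\alpha^2w)$-Hölder on the points of $X$ within $O(w)$ of $Y$. For pairs at distance at most $w$, this follows from the Lipschitz bound. For other pairs, move both points into $Y$.

We proceed by induction on $m=\dim Z$. If $m=0$, take single points and constant charts.

Let $m>0$. Outside a subset of lower dimension, $Z$ is an $m$-dimensional $C^1$ manifold. Split this manifold into polylog many simple classes, on each of which the gradient of every $\ell_a$ along $Z$ has length in some $[\alpha_a,2\alpha_a)$. Lengths below $\delta/(1+\operatorname{diam}Z)$ form one range, for which we put $\alpha_a=0$. Apply (S3) to each class. The closures of all lower-dimensional sets are handled by induction.

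Let $X$ be the closure of an $m$-dimensional cell. Then $X=\iota(\overline U)$, where $U\subseteq\mathbb R^m$ is open and $\iota$ is simple, $O(1)$-bi-Lipschitz, and $C^1$ on $U$. If $\alpha_a=0$, then $\ell_a$ is $O(\delta)$-Hölder on $X$, and gain 0 suffices. Otherwise $\ell_a$ is $O(\alpha_a)$-Lipschitz on $X$.

Points within $\delta$ of $\partial U$ are handled by induction on $\iota(\partial U)$ and the observation. Every other point of $U$ lies within $w$ of
$$U_w=\{x\in U\mid\operatorname{dist}(x,\partial U)=w\}$$
for one of $O(\log n)$ values $w=2^j\delta$. The set $U_w$ is compact and has dimension less than $m$.

Let $Y',\varphi',\gamma'_a$ be a set, its chart and its gains, obtained by induction for $\iota(U_w)$. Let $Y$ consist of the points of $X$ within $O(w)$ of $Y'$. Then $\ell_a$ is $O(\gamma'_a+\alpha_a^2w+\delta)$-Hölder on $Y$. To obtain matching gains, put
$$\varphi(s',s)=\iota\big(\iota^{-1}(\varphi'(s'))+ws/(2m)\big),\qquad s\in[-1,1]^m.$$
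We have $\varphi-\varphi'=O(w)$ and $\ell_a(\varphi-\varphi')=O(\alpha_aw)$. Apply (S2) to these functions and then to their truncated first derivatives. This gives a subcube of side $\Omega(1)$ on which:

- $\varphi-\varphi'$ is $C^2$, with first and second derivatives $O(w)$;
- $\ell_a(\varphi-\varphi')$ has first derivatives $O(\alpha_aw)$;
- for each $a$, the derivative of $\ell_a\circ\varphi$ along one fixed coordinate of $s$ has size $\Omega(\alpha_aw)$.

Give the old coordinates weights $w'_i+O(w)$ and the new ones weights $O(w)$. The third property gives gain $\Omega(\alpha_a^2w)$.

Now suppose $\gamma'_a\ge C\alpha_a^2w$ for a large constant $C$, and let coordinate $i$ witness the gain $\gamma'_a$. Then
$$\sqrt{\gamma'_aw'_i}\le|\partial_i(\ell_a\circ\varphi')|\le O(\alpha_aw'_i).$$
Hence $w'_i=\Omega(Cw)$ and $|\partial_i(\ell_a\circ\varphi')|=\Omega(C\alpha_aw)$. The perturbation changes this weight and this derivative by at most constant factors. So $\varphi$ also has gain $\Omega(\gamma'_a)$.

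Rescaling the subcube to the full cube loses another constant factor. The charts are compositions of boundedly many affine maps and maps from (S3), so their complexity is effectively bounded. ∎

### A.2 A proof of Lemma 4

In this proof $M=n^{\varepsilon/(7d)}$, and $\delta_1=\delta n^{-\varepsilon-1}$.

**Bricks.** A *brick* is the image of a box $\prod_{i\le m}[0,w_i]$, with all $w_i\ge\delta_1$, under a simple $O(1)$-bi-Lipschitz map $\psi$. We allow $m=0$. Every compact simple set of diameter $O(1)$ contains polylog many bricks whose union is $O(\delta_1)$-dense in it.

To see this, use induction on the number of coordinates. By (S3), it suffices to treat a set of the form $f_1(x')\le x_d\le f_2(x')$ with $O(1)$-Lipschitz $f_1,f_2$. For each $w=2^j\delta_1$, $j\ge0$, take bricks in the part of the base where $w\le f_2-f_1\le2w$. Extend each of them in two ways, by $[f_1,f_1+w]$ and by $[f_2-w,f_2]$. Where $f_2-f_1\le\delta_1$, use the graph of $f_1$.

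**Smooth pieces.** By (S1), $P$ is a union of polylog many compact sets on each of which $g$ is simple. Take bricks in these sets.

For a brick, put $F=(\psi,g\circ\psi)$. Call a point of its box *bad* if $F$ is not $C^2$ near it, or if $\|\partial_j\partial_iF\|>M/w_j$ for some $i,j$. By (S2), bad points have relative volume $O(1/M)$.

Cut each side of the box into $\lceil M^2\rceil$ equal parts. The images of the subboxes without bad points are called *pieces*. The remaining subboxes lie in a compact simple set of relative volume $O(1/M)$. Take bricks in its image and repeat.

At each repetition the dimension drops, or the $m$-dimensional volume is multiplied by $O(1/M)$. These volumes lie between $\Omega(\delta_1^d)$ and $O(1)$. A factor $M^{-1/2}$ per repetition would therefore end the process at a fixed depth. Up to that depth all implied constants are less than $\sqrt M$ for large $n$, so the process does end there. We obtain $J\le\text{polylog}\cdot M^{2d}$ pieces whose union is $O(\delta_1)$-dense in $P$.

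**Convex extensions.** On the subbox of a piece, with corner $z^0$, put
$$\omega(z)=M^2\sum_i(z_i-z_i^0)^2/w_i.$$
Its gradient is $O(1)$. Since $\|\partial_i\partial_jF\|\le M/\sqrt{w_iw_j}$, the function $\omega+g\circ\psi-\xi\cdot\psi$ is convex whenever $\xi=O(1)$.

As $\psi$ is bi-Lipschitz, for each $z$ some $\xi(z)=O(1)$ makes the gradient of this function vanish at $z$. So the supremum over $z$ of the affine functions
$$x\mapsto\omega(z)+g(\psi(z))+\xi(z)\cdot(x-\psi(z))$$
is convex, is $O(1)$-Lipschitz, and equals $\omega\circ\psi^{-1}+g$ on the piece. The same construction works without $g$. Thus on the $j$-th piece $g$ equals $g_j=A_j-A'_j$, where $A_j,A'_j$ are convex and $O(1)$-Lipschitz on $\mathbb R^d$.

**Mixing.** The closed sets $E_j=\{|g-g_j|\le C\delta_1\}$ cover $P$ for a suitable constant $C$. Put $S=\sum_j(A_j+A'_j)$. The functions $S\pm g_j$ are convex. So is $|g_i-g_j-c|+S$ for every constant $c$, by the identity $|x-y|=2\max(x,y)-x-y$. Up to an additive constant, define
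$$R_g=S+3\sum_{i<j}\big(|g_i-g_j|+S\big).$$
Its oscillation on $P$ is $O(J^3)$.

Consider the segment from $\lambda$ to $\lambda'$. Divide each half of it into intervals that have both endpoints in some $E_j$, with no index repeated within a half. To do so, choose an $E_j$ containing the current point and a later point, and advance to the last point of $E_j$ in that half.

Let $\tilde g$ be continuous on the segment and differ from $g_j$ by a constant on each interval with index $j$. Then $|\Delta^2\tilde g-\Delta^2g|=O(J\delta_1)$.

At a breakpoint from $i$ to $j\ne i$, choose $c$ so that $\phi=g_j-g_i-c$ vanishes there. Replace one copy of $|g_i-g_j|$ in $R_g$ by $|\phi|$. Each pair occurs at most three times, so there are enough copies. The resulting function $\tilde R$ is within $O(J\delta_1)$ of $R_g$.

Both functions $\tilde R\pm\tilde g$ are convex between breakpoints. Near a breakpoint, up to a common constant, $\tilde g$ equals $(g_i+g_j-\phi)/2$ before it and $(g_i+g_j+\phi)/2$ after it. The term $S$ dominates $\pm(g_i+g_j)/2$. The derivative of $|\phi|$ jumps by $|\phi'_-|+|\phi'_+|$, which dominates the remaining jump. Hence $\tilde R\pm\tilde g$ are convex on the whole segment, and
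$$\Delta^2R_g\ge|\Delta^2g|-O(J\delta_1).$$

**The second function.** Let $\chi$ be even, with $\chi''(z)=8/(|z|+\delta_1)$. On the range of $g$ it has a Lipschitz constant $L=O(\log n)$. Writing $r=|z'-z|$ and $s=|z|+\delta_1$, we have
$$\Delta^2\chi(z,z')\ge\frac{2r^2}{s+r}\ge tr-t^2s\qquad(0\le t\le1).$$
Also $\Delta^2(\chi\circ g)\ge\Delta^2\chi(g(\lambda),g(\lambda'))-L|\Delta^2g|$. So $R'_g=\chi\circ g+LR_g$, shifted by a constant, has the required properties. ∎

## B Proofs for Section 3

We work in the setting of Proposition 9 and assume that no certificate exists. Put
$$L_1=2NM,\qquad H_0=dL_1+1,\qquad H=2H_0.$$
Let $\delta$ be the power of two in $(\tau/4,\tau/2]$.

### B.1 Constructing the cost function

A *pattern* is an ultrametric $\rho$ on the nodes of a scheme whose non-zero values are powers of two in $[\delta,H]$. Its *rank* is
$$r=\Big\lfloor\log_M\prod_{\{\nu,\mu\},\ \nu\ne\mu}\rho(\nu,\mu)/\delta\Big\rfloor=O(1).$$
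A tuple *fits* $\rho$ if $h$ vanishes at a fixed base node and, for all $\nu,\mu$,
$$\|\lambda_\nu-\lambda_\mu\|\le4^r\rho(\nu,\mu)/M,\qquad z(\nu,\mu):=h_\mu-h_\nu+\rho(\nu,\mu)\le H. \tag{2}$$
For $a=(\nu,e)$, put
$$y_a=\ell_a+\rho_a+j_a=\lambda_\nu\cdot u_e+z(\nu,a^+)+j_a.$$
A fitting tuple is *good* for $\kappa$ if at every node
$$\operatorname{val}_{q_\nu}\big(y_a-\kappa(\lambda_\nu,y_a)-\pi_e\big)\le-2\tau. \tag{3}$$
Condition (3) at $\nu$ is preserved if we keep $\lambda_\nu$ and lower the numbers $z(\nu,\cdot)$.

**Lemma 13.** There is a cost function for which no scheme and pattern admit a good tuple.

*Proof.* Start with the single set $P\times[-2H,2H]$ and the constant 1. Suppose $r$ is the largest rank that admits a good tuple for the current $\kappa$. We eliminate this rank by adding polylog many sets. Since $r=O(1)$, this suffices.

Fix a scheme, a pattern $\rho$ of rank $r$, and a vector $c$ whose entries are 0 or powers of two in $[\delta,1]$. There are polylog many choices. Let $X$ be the tame set of good tuples that lie in $Z(\rho,c)$.

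> **Claim.** There are polylog many simple sets $U$, each labelled by an arc $a=(\nu,e)$ with $c_a>0$, such that $y$ is $M^*c_a$-Hölder on $U$. Every tuple of $X$ has $(\lambda_\nu,y_a)\in U$ for one of them.

Given the claim, add all these sets with constants $c_a/2$, obtaining $\kappa'\le\kappa$. Suppose a tuple of rank $r$ is good for $\kappa'$. Then it is good for $\kappa$. Round each number $\kappa'(\lambda_\nu,y_a)$ down to $c_a=0$ if it is below $\delta$, and up to a power of two $c_a$ otherwise. The tuple lies in $Z(\rho,c)$. So for some $a$ with $c_a>0$ we have $\kappa'(\lambda_\nu,y_a)\le c_a/2$, which contradicts the rounding.

It remains to prove the claim. Fix a constant power of two $\theta\le1/(8N(d+2))$. For a node $\nu$ and a power of two $w$, define a partition $\Pi(\nu,w)$ of the tuples by recording, for all $\mu,\mu'$:

- the dyadic cube of side $\theta\max(w,\rho(\nu,\mu))$ containing $\lambda_\mu$;
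- the dyadic interval of length $\theta\max(w,\rho(\nu,\mu),\rho(\nu,\mu'))$ containing $h_\mu-h_{\mu'}$.

This partition depends only on $w$ and on the ball $C(\nu,w)=\{\mu\mid\rho(\nu,\mu)\le w\}$. It refines $\Pi(\nu,2w)$.

**Step 1: close prices force close values of $h$.** Let $w\ge\delta$ and $C=C(\nu,w)$. Let $w^+$ be the least value $\rho(\nu,\mu)>w$, or $\infty$ if there is none. Suppose $p,p'\in X$ satisfy $\|\lambda_\nu-\lambda'_\nu\|\le w$. If $w^+<\infty$, suppose also that they lie in the same class of $\Pi(\nu,w^+)$. We show that the oscillation $W$ of $\xi=h'-h$ on $C$ is less than $M^3w$.

Assume otherwise. The values of $\xi$ on $C$ have a gap of length at least $W/N$. Shift $h'$ so that 0 is the midpoint of this gap, and split $C$ into $C^-$ and $C^+$ by the sign of $\xi$. Let $t$ be the power of two in $(W/(4N),W/(2N)]$. Then
$$t\le|\xi_\mu|\le W\le w^+/8\quad(\mu\in C),\qquad |\xi_\mu|\le\rho(\nu,\mu)/4\quad(\mu\notin C).$$

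Let $p''$ agree with $p'$ on $C^-$ and with $p$ elsewhere. Obtain $\rho''$ from $\rho$ by halving all values that are at least $w^+$, and setting the distances between $C^-$ and $C^+$ to $t$. This is an ultrametric, since $w\le t\le w^+/2$. The product defining the rank grows by a factor of at least $2^{-N^2}t/w\ge M$. So the rank increases.

We check that $z''(\mu,\mu')$ is at most $z'(\mu,\mu')$ if $\mu\in C^-$, and at most $z(\mu,\mu')$ otherwise.

- If both nodes come from the same tuple, the distance has not increased.
- Between $C^-$ and $C^+$, in either direction, the difference of the $h$-values falls by $|\xi_{\mu'}|\ge t$.
- Between $C^-$ and the outside of $C$, it rises by at most $\rho(\mu,\mu')/4$, while the distance is halved.

So (3) and the bound $z''\le H$ hold. The latter implies $\rho''\le H$.

On $C$, the prices in $p$ and $p'$ differ by at most $3w$. Prices across the split therefore differ by at most $4w\le t/M$. For the other pairs, the extra factor 4 in (2) absorbs the halving and the error $3w\le w^+/M$. After a shift of $h''$, we have a good tuple of rank greater than $r$, a contradiction.

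**Step 2: counting classes.** Fix $w\ge\delta$ and a dyadic cube of side $\theta w$. The tuples of $X$ with $\lambda_\nu$ in this cube meet at most $M^*$ classes of $\Pi(\nu,w)$.

Indeed, let $w=w_0<\dots<w_s$ list $w$ and the larger distances from $\nu$. Put $w_{s+1}=\infty$, with $\Pi(\nu,\infty)$ trivial. Passing from $\Pi(\nu,w_{i+1})$ to $\Pi(\nu,w_i)$ refines only the data inside $C(\nu,w_i)$. By Step 1, these data vary by at most $M^3w_i$ within a class. So each class splits into at most $M^*$ relevant classes, and there are at most $N$ refinements.

**Step 3: most tuples concentrate at some arc.** Let $\#Y$ be the number of dyadic cubes of side $\theta\delta$ that meet $Y$. We need a first-order substitute for this number.

For $A\subseteq\mathbb R^m$, define recursively
$$\operatorname{vol}^*A=\sup_{t>0}\ t\cdot\operatorname{vol}^*\{x'\mid\text{the fibre of }A\text{ over }x'\text{ contains an interval of length }t\}.$$
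In dimension 0, use 1 for the point and 0 for the empty set. Clearly $\operatorname{vol}^*A\le\operatorname{vol}A$.

If $A$ is tame, with diameter $n^{O(1)}$ and volume at least $n^{-O(1)}$, the converse holds up to a polylog factor. Each fibre has polylog many intervals, fibres of sufficiently small polynomial length can be discarded, and the remaining lengths fall into $O(\log n)$ dyadic ranges. Induction on $m$ gives the bound.

Let $\operatorname{size}Y$ be $\operatorname{vol}^*$ of the $\theta\delta$-neighbourhood of $Y$, divided by $(\theta\delta)^m$. It is within a polylog factor of $\#Y$ and is definable uniformly in parameters.

Now let $Y\subseteq X$ be tame. Take an arc $a=(\nu,e)$ with $c_a>0$ and a power of two $w\in[c_a,2d]$. Put $b=\sqrt{c_aw}$, and for $p\in Y$ define
$$Y(p,w)=\{p'\in Y:\|\lambda'_\nu-\lambda_\nu\|\le w\},$$
$$Y(p,w,b)=\{p'\in Y(p,w):|\ell_a(p')-\ell_a(p)|\le b\}.$$
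Call $p$ *$(a,w)$-spread* if $\operatorname{size}Y(p,w,b)\le\eta\operatorname{size}Y(p,3w)$. Let $Y_a$ be the set of points that are not $(a,w)$-spread for any $w$, and put $Y'=Y\setminus\bigcup_aY_a$. These sets are tame. We show that, for a suitable $\eta=1/M^*$,
$$\#Y'\le\#Y/M. \tag{4}$$

*Sampling.* Assume $Y'\ne\emptyset$. Select one point of $Y'$ in each cube of side $\theta\delta$ that meets it, and consider the uniform distribution on the selected points. We draw a sample $p^\nu$ for every node as follows.

Let $w$ descend through the powers of two from above $H$ to $\delta/2$. For each ball $C(\nu,w)$, independently draw a class of $\Pi(\nu,w)$, conditioned on the class drawn for $C(\nu,2w)$. The first draw is unconditioned. At the end, each node draws a point from its last class.

Every $p^\nu$ is uniform. The samples $p^\nu,p^\mu$ share a class of $\Pi(\nu,\rho(\nu,\mu))$. Given its class in $\Pi(\nu,w)$, the sample $p^\nu$ is independent of the samples outside $C(\nu,w)$.

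*Assembling a tuple.* Let $p^*$ take the price at $\nu$ from $p^\nu$. Fix a minimum spanning tree for $\rho$, with oriented edges. For a tree edge $(\mu,\mu')$, the samples $p^\mu,p^{\mu'}$ place $h_\mu-h_{\mu'}$ in the same dyadic interval of length $\theta\rho(\mu,\mu')$. Let $h^*_\mu-h^*_{\mu'}$ be its left endpoint, and put $h^*=0$ at the base node.

The tree path from $\nu$ to $\mu$ stays in $C(\nu,\rho(\nu,\mu))$. So $h^*_\mu-h^*_\nu$ differs from its value in $p^\nu$ by at most $N\theta\rho(\nu,\mu)$. Together with (2), this gives
$$|\ell_a(p^*)-\ell_a(p^\nu)|\le\rho_a/4,\qquad\|\lambda^*_\nu-\lambda^*_\mu\|\le\rho(\nu,\mu)/4,\qquad|h^*_\nu|\le H .$$
Put $c^*_a=c_a$ if $c_a>\rho_a/2$, and $c^*_a=0$ otherwise. Then $p^*\in Z(\rho/4,c^*)$.

*Using the absence of certificates.* Apply Lemma 3 to the part of $Z(\rho/4,c^*)$ where all $|h_\nu|\le H$. None of the resulting charts is a certificate. So each of the polylog many covering sets has an arc $a$ with $c^*_a>0$ for which $\ell_a$ is $O(c_a)$-Hölder on that set.

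Every sample lies in $Y'$, and hence is $(a,w)$-spread for some $w$. Therefore there are a covering set $Z'$, with arc $a=(\nu,e)$, and a scale $w$ such that the event
$$p^*\in Z'\quad\text{and}\quad p^\nu\text{ is }(a,w)\text{-spread} \tag{5}$$
has probability at least $1/\text{polylog}$.

Condition on the class $E$ of $p^\nu$ in $\Pi(\nu,w)$ and on all samples outside $C(\nu,w)$. This determines the value on every tree edge with an endpoint outside the ball, and it determines $p^*$ up to $O(w)$. On the event (5), the Hölder bound confines $\ell_a(p^*)$ to an interval of length $O(b)$. Since $\rho_a<2c_a\le2b$, the same holds for $\ell_a(p^\nu)$.

The spread points of $E$ with $\ell_a$ in such an interval are covered by $O(1)$ sets $Y(p,w,b)$ with spread centres $p\in E$. So the number of selected points among them is at most $\text{polylog}\cdot\eta\,\#Y_E$. Here $Y_E$ consists of the points of $Y$ whose price $\lambda_\nu$ lies within $3w$ of the cube recorded by $E$.

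By Step 2 and the bounded overlap of these neighbourhoods, $\sum_E\#Y_E\le M^*\#Y$. Hence (5) has probability at most $\text{polylog}\cdot M^*\eta\,\#Y/\#Y'$. This proves (4) for a suitable $\eta=1/M^*$.

Start from $Y=X$ and repeatedly replace $Y$ by $Y'$. Since $\#X=n^{O(1)}$, the set is empty after $O(1)$ rounds. Thus $X$ is covered by $O(1)$ tame sets of the form $Y_a$.

**Step 4: concentration gives Hölder sets.** Fix one such $Y_a$, a scale $w$, and a price $\lambda$. Consider points $p_i\in Y_a$ whose prices at $\nu$ lie within $w$ of $\lambda$, and whose values of $\ell_a$ are more than $3b$ apart.

The sets $Y(p_i,w,b)$ meet disjoint families of cubes. All of them lie in $\{p'\in Y:\|\lambda'_\nu-\lambda\|\le2w\}$, which in turn lies in every $Y(p_i,3w)$. As no $p_i$ is spread, there are at most $\text{polylog}/\eta\le M^*$ such points.

Let $U_0$ be the image of $Y_a$ under $p\mapsto(\lambda_\nu,y_a)$. We have shown that, over every price ball of radius $w$, the $y$-values of $U_0$ are covered by $M^*$ intervals of length $6\sqrt{c_aw}$.

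Split $U_0$ into simple sets and apply Lemma 3 to their closures, with the function $y$. Suppose a resulting chart has gain $\gamma>0$, witnessed by coordinate $i$.

If $w_i\le c_a$, then $\gamma\le w_i\le c_a$. Otherwise, moving along coordinate $i$ sweeps a $y$-interval of length at least $2\sqrt{\gamma w_i}$ within a price ball of radius $w_i$. Use the least scale $w>w_i$. If there is none, use the largest scale, which exceeds the diameter of $P$. In both cases $w\le2w_i$, so $\gamma\le M^*c_a$.

Since $\delta\le c_a$, the sets given by Lemma 3 prove the claim. The exponents hidden in $M^*$ are the same in every round. ∎

### B.2 A proof of Lemma 10

Take $\kappa$ from Lemma 13. Number the states outside $G$ as $1,\dots,m$, and put $L_j=3^{j-1}L_1$. For $t\in\mathbb R$ and $b\in\mathbb R^m$, let
$$F_q(\lambda,t,b)=\operatorname{val}_q\big(y_e-\kappa(\lambda,y_e)-\pi_e\big)+3\tau,\qquad y_e=\lambda\cdot u_e+b_{e^+}-t .$$
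This function is continuous and non-decreasing in $b$. It is unchanged when $t$ and all coordinates of $b$ are shifted equally.

We define $h_1,\dots,h_m$ in order. A *$j$-diagram* $D$ has at most $2^{m-j}$ nodes $(q_\nu,\lambda_\nu,t_\nu)$, with $q_\nu\ge j$ and $\lambda_\nu\in P$. It determines the function
$$D(q,\lambda)=\begin{cases}h_q(\lambda)&\text{if }q<j,\\ \min\big(\{0\}\cup\{t_\nu+L_j\|\lambda-\lambda_\nu\|:q_\nu=q\}\big)&\text{if }q\ge j.\end{cases}$$
Every node must satisfy $F_{q_\nu}(\lambda_\nu,t_\nu,D(\cdot,\lambda_\nu))\le0$. The empty diagram is allowed.

Let $h_j(\lambda)$ be the infimum of $D(j,\lambda)$ over all $j$-diagrams. Once we show that it is finite, this function is tame, $L_j$-Lipschitz and non-positive.

**The bound $h_j\ge-jH_0$.** Take the first $j$ for which this fails. Then some $j$-diagram has a lowest node $\nu_0$ with $t_0:=t_{\nu_0}<-jH_0$. We build a good tuple from the nodes with $t_\nu\le t_0+H_0$.

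Consider an arc $a=(\nu,e)$ at such a node. If $D(e^+,\lambda_\nu)\le t_0+H_0$, this value is less than $-(j-1)H_0$. It is therefore attained by a retained node with label $e^+$, which we take as $a^+$. Otherwise put $a^+=\nu_0$.

For distinct nodes, let $\rho_0(\nu,\mu)$ be the minimum, over chains of nodes from $\nu$ to $\mu$, of the largest price distance between consecutive nodes. Let $\rho$ be $\max(\delta,NM\rho_0)$, rounded up to a power of two. This is an ultrametric, and
$$M\|\lambda_\nu-\lambda_\mu\|\le\rho(\nu,\mu)\le\delta+L_1\|\lambda_\nu-\lambda_\mu\|.$$
After a common shift of the $t_\nu$, the tuple $(\lambda_\nu,t_\nu)_\nu$ fits $\rho$. In both cases for $a^+$, the choice of $H_0$ gives
$$z(\nu,a^+)+j_a\le D(e^+,\lambda_\nu)-t_\nu+\delta .$$
So the left side of (3) is at most $-3\tau+\frac32\delta\le-2\tau$. This contradicts Lemma 13.

**The inequality $F_j(\lambda,h_j(\lambda),h(\lambda))\ge0$.** Suppose it fails, and take a small $\eta>0$. For each $k>j$, choose a $k$-diagram $D_k$ with $D_k(k,\lambda)\le h_k(\lambda)+\eta$.

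Form $D$ from the node $(j,\lambda,h_j(\lambda)-\eta)$ and the nodes of all $D_k$. Raise the value of each node $\nu$ of $D_k$ by $2L_{k-1}\|\lambda_\nu-\lambda\|+k\eta$. There are at most $2^{m-j}$ nodes in total. Define $D(\cdot,\cdot)$ by the formula for $j$-diagrams. We show by induction on $k>j$ that, for all $q$ and $\lambda'$,
$$D(q,\lambda')\le D_k(q,\lambda')+2L_{k-1}\|\lambda'-\lambda\|+k\eta. \tag{6}$$

- For $q<j$, both diagrams give $h_q(\lambda')$.
- For $q\ge k$, use the triangle inequality and $2L_{k-1}+L_j\le L_k$.
- For $j\le q<k$, we have $D(q,\lambda)\le h_q(\lambda)+(q+1)\eta$. This follows from the new node if $q=j$, and from (6) for $D_q$ otherwise. Moving from $\lambda$ to $\lambda'$ increases $D(q,\cdot)-h_q$ by at most $(L_j+L_q)\|\lambda'-\lambda\|$, which gives (6).

By (6), each raised node satisfies its inequality. Moreover $D(q,\lambda)\le h_q(\lambda)+(m+1)\eta$ for all $q$. So for small $\eta$, the new node satisfies its inequality by continuity and monotonicity. Thus $D$ is a $j$-diagram with $D(j,\lambda)<h_j(\lambda)$, a contradiction. ∎

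### B.3 A proof of Lemma 11

Let $L=O(M)$ be a common Lipschitz constant for the functions $h_q$ and the maps $\zeta_e(\lambda)=(\lambda,y_e(\lambda))$.

Fix a set $U_j$ of the cost function, and let $\gamma=M^*c_j$ be its Hölder constant. Let $\alpha$ range over $1,\frac12,\dots,\alpha_0$, where $\alpha_0$ is the largest power of two below $\tau/(2dL)$. Define
$$g_\alpha(\zeta)=\inf_{\zeta'\in U_j}\big(y(\zeta')+\alpha\|\zeta-\zeta'\|\big),\qquad g_2=y,\qquad r_\alpha=g_{2\alpha}-g_\alpha .$$
The function $g_\alpha$ is $\alpha$-Lipschitz. On $U_j$, the Hölder bound gives $y-\gamma/(4\alpha)\le g_\alpha\le y$. Hence $r_\alpha$ is $3\alpha$-Lipschitz, and
$$\alpha|r_\alpha(\zeta)|\le\gamma+3\operatorname{dist}(\zeta,U_j),\qquad y=g_{\alpha_0}+\sum_\alpha r_\alpha .$$

Let $W\ge3L$. Apply Lemma 4, with error $\delta'$, to $g=r_\alpha\circ\zeta_e/(3\alpha L)$ and $t=3\alpha L/W$. This gives
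$$W\Delta^2R'_g\ge|r_\alpha(\zeta_e(\lambda'))-r_\alpha(\zeta_e(\lambda))|-\frac{3L}{W}\big(\gamma+3\operatorname{dist}(\zeta_e(\lambda),U_j)\big)-W\delta'. \tag{7}$$
Taking $t=0$ instead gives $\Delta^2R'_g\ge-\delta'$.

Let $R$ be the sum of the functions $WR'_g$ over all $e,j,\alpha$, plus $\sum_qLR_{h_q/L}$. There are polylog many terms, and we take all functions from Lemma 4 to be bounded by $M$.

Given $e$ and $\lambda$, choose the index $j$ attaining $\kappa(\zeta_e(\lambda))$, and sum (7) over its $O(\log n)$ values of $\alpha$. The first terms sum to at least $|y_e(\lambda')-y_e(\lambda)|-\tau/2$. For a suitable $W=M^*$, the subtracted middle terms sum to at most $\kappa(\zeta_e(\lambda))$.

We also have $\Delta^2(h_q+LR_{h_q/L})\ge-L\delta'$. Every other term of $R$ contributes at least $-W\delta'$. Choose $\delta'=n^{-O(1)}$ so that all these errors total at most $\tau/2$. This gives the required inequality, and $|R|\le M^*$. ∎
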